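\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\fbl}{\mathrm{FBL}}

\title{A short construction of free complex Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Hevia and Tradacete described the free complex Banach lattice $\fbl_{\mathbb C}[E]$ over a complex Banach space $E$ as a lattice of functions with an explicit norm. A short proof of their theorem is given, directly from the Hahn--Banach theorem. It rests on the fact that a positive functional is a finite sum of positive functionals preserving the moduli of finitely many given vectors. The corresponding real theorem, free vector lattices and normal forms of lattice expressions are not needed. The method also applies to real and to $p$-convex Banach lattices.
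\end{abstract}

\maketitle

\section{Introduction}

Free Banach lattices were introduced over sets by B. de Pagter and A. W. Wickstead \cite{dePW}, and over real Banach spaces by A. Avil\'es, J. Rodr\'iguez and P. Tradacete \cite{ART}. The complex theory begins with a theorem of D. de Hevia and P. Tradacete \cite[Theorem 3.3]{dHT}. To each complex Banach space $E$ they associate a complex Banach lattice of functions $\fbl_{\mathbb C}[E]$, normed by an explicit formula, and they prove that:
\begin{enumerate}
\item evaluation defines a $\mathbb C$-linear isometry $\delta_E:E\to\fbl_{\mathbb C}[E]$;
\item each operator $T$ from $E$ to a complex Banach lattice $X_{\mathbb C}$ factors as $\hat T\delta_E$ for exactly one lattice homomorphism $\hat T$, and $\|\hat T\|=\|T\|$:
$$
\xymatrix{\fbl_{\mathbb C}[E]\ar@{-->}[drr]^{\hat T}&&\\
E\ar[u]^{\delta_E}\ar[rr]^T&&X_{\mathbb C}}
$$
\end{enumerate}
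This description underlies, for instance, the recent spectral results of J. Gl\"uck and P. Krokor \cite{GK}.

The proof in \cite{dHT} has two stages. First, $\hat T$ is obtained from the real theorem \cite[Theorem 2.5]{ART}, which depends in turn on the representation of free vector lattices by functions \cite{Baker,Bleier}. The real theorem does not give the right norm, so its main estimate is then carried out again for complex scalars. For this, a lattice expression is put in normal form, as a difference of two finite suprema, and the Riesz--Kantorovich formula is applied to one of them.

Other approaches also construct the extension before estimating it. The algebraic step can be based on the representation of principal ideals in $C(K)$-spaces \cite[Proposition 2.3]{GLTT}, or on normal forms and separation of convex sets \cite[Section 3.1]{ML}. Once it is available, the maximal seminorm argument of V. Troitsky \cite{Troitsky} quickly shows that a free object exists (see \cite[Section 5]{dHT} for complex scalars), but it does not yield the formula for the norm.

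In this note we prove the full theorem, formula included, in one stage. We work with the sublattice that ought to be the graph of the extension, and prove a single inequality on it. This shows both that the extension is well defined and that it has the right norm. The point is that a lattice expression involves only finitely many moduli, so a functional preserving those moduli passes through the expression just as a lattice homomorphism would. A Banach lattice may have no nonzero scalar lattice homomorphisms, but every positive functional is a finite sum of functionals with this weaker property (Lemma \ref{l:split}).

Several ideas are borrowed. Testing the norm on the pieces of a positive functional is the device of \cite{ART}, adapted to complex scalars in \cite{dHT}; in \cite{ART} the resulting estimate also serves to pass from the free vector lattice to functions on $E^*$. For one vector, Lemma \ref{l:split} amounts to the classical identity $\varphi(u^+)=\max\{\psi(u):0\leq\psi\leq\varphi\}$ (see \cite[Chapter 1]{AB}). This is the simplest case of the Riesz--Kantorovich formula mentioned above, and we include its proof. Lattice expressions are evaluated piece by piece, approximately and in function spaces, in \cite[Section 2.3]{GLTT}, and arguing by cases on finitely many signs is a standard method for lattice-ordered groups (cf.\ \cite{LM}). What we add is the exact evaluation \eqref{eq:exact} in an arbitrary Banach lattice, and its use on the graph. These replace the real theorem, the algebraic step and the normal form.

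Section \ref{s:preliminaries} fixes the terminology. Section \ref{s:construction} contains the construction and the whole proof. As a complement, Section \ref{s:convex} applies the same argument to $p$-convex lattices.

\section{Preliminaries}\label{s:preliminaries}

Operators are bounded and linear, and sublattices are linear subspaces. A \textit{complex Banach lattice} is a space $X_{\mathbb C}=X\oplus iX$, where $X$ is a real Banach lattice, with modulus and norm
\begin{equation}\label{eq:modulus}
|x+iy|=\sup_{\theta\in[0,2\pi]}(x\cos\theta+y\sin\theta),\qquad \|w\|=\bigl\||w|\bigr\|_X.
\end{equation}
A \textit{lattice homomorphism} between such spaces is a map $x+iy\mapsto Sx+iSy$, where $S$ is a real lattice homomorphism; see \cite[Section 3.2]{AA}. It is automatically bounded. It also preserves the modulus, because the supremum in \eqref{eq:modulus} is the norm limit of the suprema over finer and finer finite grids.

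We write $X_+^*$ for the set of positive functionals on $X$, and extend each $\psi\in X_+^*$ to $X_{\mathbb C}$ by $\psi(x+iy)=\psi(x)+i\psi(y)$. Applying $\psi$ to $x\cos\theta+y\sin\theta\leq|x+iy|$ and maximizing over $\theta$, we get
\begin{equation}\label{eq:positive}
|\psi(w)|\leq\psi(|w|),\qquad w\in X_{\mathbb C}.
\end{equation}

The Hahn--Banach theorem will be used in the following form: if $q:X\to\mathbb R$ is sublinear and $a\in X$, then some linear functional $\psi\leq q$ satisfies $\psi(a)=q(a)$. Such a $\psi$ is positive whenever $q$ vanishes on the negative cone. For example, taking $q(x)=\|x^+\|$ and $a=|u|$, we find for every $u\in X$ a functional
\begin{equation}\label{eq:norming}
\varphi\in X_+^*\quad\text{with}\quad\|\varphi\|\leq1\quad\text{and}\quad\varphi(|u|)=\|u\|.
\end{equation}

\section{Construction of $\fbl_{\mathbb C}[E]$}\label{s:construction}

\begin{defn}\label{d:free}
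Let $E$ be a complex Banach space. A complex Banach lattice $Z$ with a $\mathbb C$-linear isometric embedding $\delta:E\to Z$ is the \textbf{free complex Banach lattice} generated by $E$ if the following holds. Whenever $T:E\to X_{\mathbb C}$ is a $\mathbb C$-linear operator into a complex Banach lattice, exactly one lattice homomorphism $\hat T:Z\to X_{\mathbb C}$ satisfies $\hat T\delta=T$, and $\|\hat T\|=\|T\|$.
\end{defn}

For a positively homogeneous function $f:E^*\to\mathbb C$, put
\begin{equation}\label{eq:norm}
\|f\|=\sup\Bigl\{\sum_{j=1}^m|f(z_j^*)|\,:\,m\in\mathbb N,\ z_j^*\in E^*,\ \sup_{z\in B_E}\sum_{j=1}^m|z_j^*(z)|\leq1\Bigr\}.
\end{equation}
If this is finite, then by homogeneity all $z_1^*,\dots,z_m^*\in E^*$ satisfy
\begin{equation}\label{eq:summing}
\sum_{j=1}^m|f(z_j^*)|\leq\|f\|\sup_{z\in B_E}\sum_{j=1}^m|z_j^*(z)|.
\end{equation}
The real-valued $f$ with $\|f\|<\infty$ form a Banach lattice $H$ under the pointwise operations. Indeed, a Cauchy sequence $(f_n)$ has a pointwise limit $f$ by \eqref{eq:summing}, and $\|f-f_n\|\leq\liminf_k\|f_k-f_n\|$.

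For $z\in E$, define functions on $E^*$ by
$$
\delta_z(z^*)=\re z^*(z),\qquad \delta_E(z)=\delta_z-i\delta_{iz}.
$$
Then $\delta_E(z)(z^*)=z^*(z)$, so $\delta_E$ is $\mathbb C$-linear and $\|\delta_z\|\leq\|\delta_E(z)\|\leq\|z\|$. Testing \eqref{eq:norm} on one functional which norms $z$ gives $\|\delta_E(z)\|=\|z\|$.

Let $L$ be the sublattice of $H$ generated by $\{\delta_z:z\in E\}$, let $F$ be its closure, and set
$$
\fbl_{\mathbb C}[E]=F\oplus iF.
$$
Point evaluations are lattice homomorphisms, so the modulus of this complex Banach lattice is the pointwise one, and its norm is \eqref{eq:norm}.

\begin{rem}
These are exactly the space, norm and embedding of \cite{dHT}, once $E^*$ is identified with the dual of the underlying real space $E_{\mathbb R}$ through $z^*\mapsto\re z^*$, as in \cite{GK}. Indeed, the function lattice $\fbl[E_{\mathbb R}]$ which is renormed and complexified in \cite{dHT} is defined like $F$, with $|\re z_j^*(z)|$ in place of $|z_j^*(z)|$ in \eqref{eq:norm}. Since
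$$
|\re z^*(z)|\leq|z^*(z)|\leq|\re z^*(z)|+|\re z^*(iz)|,
$$
the two norms are equivalent, and $F=\fbl[E_{\mathbb R}]$ as vector lattices.
\end{rem}

\begin{lem}\label{l:split}
Let $X$ be a real Banach lattice and $u_1,\dots,u_n\in X$. Every $\varphi\in X_+^*$ is a finite sum of functionals $\varphi_j\in X_+^*$ such that
$$
\varphi_j(|u_k|)=|\varphi_j(u_k)|\qquad\text{for all $j$ and $k$.}
$$
\end{lem}

\begin{proof}
It is enough that, for all $j$ and $k$, the functional $\varphi_j$ vanish at $u_k^+$ or at $u_k^-$. This property is inherited by smaller positive functionals. We may therefore treat the vectors one at a time, each time splitting all the pieces obtained so far.

For a single vector $u$, the Hahn--Banach theorem with $q(x)=\varphi(x^+)$ gives a functional $\psi$ with $0\leq\psi\leq\varphi$ and $\psi(u)=\varphi(u^+)$. The last equality says that
$$
\psi(u^-)+(\varphi-\psi)(u^+)=0.
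$$
Both terms are nonnegative, so both vanish, and $\varphi=\psi+(\varphi-\psi)$ is the required splitting.
\end{proof}

\begin{thm}[de Hevia--Tradacete]\label{t:main}
For every complex Banach space $E$, the space $\fbl_{\mathbb C}[E]$, with the norm \eqref{eq:norm} and the embedding $\delta_E$, is the free complex Banach lattice generated by $E$.
\end{thm}

\begin{proof}
Let $T:E\to X_{\mathbb C}$ be a $\mathbb C$-linear operator. Order $L\times X$ coordinatewise, and let $G$ be its sublattice generated by the pairs $(\delta_z,\re Tz)$, $z\in E$. We claim that
\begin{equation}\label{eq:claim}
\|u\|\leq\|T\|\,\|f\|\qquad\text{for every }(f,u)\in G.
\end{equation}

A pair $(f,u)\in G$ is the last term of a finite list $(f_1,u_1),\dots,(f_n,u_n)$ in which each term is a generator, a real linear combination of earlier terms, or the modulus of an earlier term. Choose $\varphi$ for $u$ as in \eqref{eq:norming}, and write $\varphi=\sum_j\varphi_j$ by applying Lemma \ref{l:split} to $u_1,\dots,u_n$. Put $z_j^*=\varphi_j\circ T\in E^*$. Then
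\begin{equation}\label{eq:exact}
f_k(z_j^*)=\varphi_j(u_k)\qquad\text{for all $j$ and $k$.}
\end{equation}
Indeed, for a generator this reads $\re\varphi_j(Tz)=\varphi_j(\re Tz)$. It passes to linear combinations, and it passes to moduli because $|\varphi_j(u_k)|=\varphi_j(|u_k|)$. Hence
$$
\|u\|=\sum_j\varphi_j(|u|)=\sum_j|\varphi_j(u)|=\sum_j|f(z_j^*)|.
$$
On the other hand, \eqref{eq:positive} gives
$$
\sum_j|z_j^*(z)|\leq\sum_j\varphi_j(|Tz|)=\varphi(|Tz|)\leq\|T\|,\qquad z\in B_E.
$$
Now \eqref{eq:claim} follows from \eqref{eq:summing}.

By \eqref{eq:claim}, $(0,u)\in G$ forces $u=0$. Thus the sublattice $G$ is the graph of a lattice homomorphism $S$, and $\|S\|\leq\|T\|$. The domain of $S$ is a sublattice of $L$ containing every $\delta_z$, so it is $L$. Extend $S$ to $F$ by continuity and let $\hat T$ be its complexification. For $z\in E$ and $h\in\fbl_{\mathbb C}[E]$ we have
$$
\hat T\delta_E(z)=\re Tz-i\,\re(iTz)=Tz,\qquad \|\hat Th\|=\bigl\|S|h|\bigr\|\leq\|T\|\,\|h\|.
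$$
As $\delta_E$ is isometric, $\|\hat T\|=\|T\|$. Finally, taking real parts shows that any lattice homomorphism $R$ with $R\delta_E=T$ sends $\delta_z$ to $\re Tz$. So $R$ agrees with $S$ on $L$, hence on $F$, and $R=\hat T$.
\end{proof}

\begin{rem}
If $E$ is a real Banach space, the same proof, with real parts and complexifications omitted, gives the description of $\fbl[E]$ in \cite[Theorem 2.5]{ART}.
\end{rem}

\section{Free $p$-convex complex Banach lattices}\label{s:convex}

A $p$-convex version of Theorem \ref{t:main} is indicated without proof in \cite[Section 3]{dHT}. Its real counterpart is due to Jard\'on-S\'anchez, Laustsen, Taylor, Tradacete and Troitsky \cite{JLTTT}. We obtain it by rescaling the functionals $z_j^*$ above. The rescaling is a finite form of the change of density in Maurey's factorization theorem, which is used for this purpose in \cite{GLTT}.

Let $1<p<\infty$ and $1/p+1/p'=1$. In a real Banach lattice $X$ one has (see \cite[Section 1.d]{LT})
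$$
(|x|^p+|y|^p)^{1/p}=\sup\{\alpha x+\beta y:|\alpha|^{p'}+|\beta|^{p'}\leq1\}.
$$
As with the modulus, lattice homomorphisms preserve this expression, and
\begin{equation}\label{eq:positive-p}
(|\psi(x)|^p+|\psi(y)|^p)^{1/p}\leq\psi\bigl((|x|^p+|y|^p)^{1/p}\bigr),\qquad\psi\in X_+^*.
\end{equation}
The lattice $X$ is \textit{$p$-convex with constant one} if $\|(|x|^p+|y|^p)^{1/p}\|^p\leq\|x\|^p+\|y\|^p$ for all $x,y\in X$. Define $F_p$ in the same way as $F$, using the norm
$$
\|f\|_p=\sup\Bigl\{\Bigl(\sum_{j=1}^m|f(z_j^*)|^p\Bigr)^{1/p}\,:\,m\in\mathbb N,\ z_j^*\in E^*,\ \sup_{z\in B_E}\sum_{j=1}^m|z_j^*(z)|^p\leq1\Bigr\}.
$$
This formula shows that $F_p$ is $p$-convex with constant one. As before, $\delta_E$ is an isometry into $F_p\oplus iF_p$.

\begin{prop}
The pair $(F_p\oplus iF_p,\delta_E)$ has the extension property of Definition \ref{d:free} for every $X$ which is $p$-convex with constant one.
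\end{prop}

\begin{proof}
Keep the notation of the proof of Theorem \ref{t:main}. By its last paragraph, we only need to show that $1\leq\|T\|\,\|f\|_p$ when $(f,u)\in G$ and $\|u\|=1$. The numbers $c_j=\varphi_j(|u|)=|f(z_j^*)|$ add up to $1$. Let $J=\{j:c_j>0\}$. For $x\geq0$ in $X$ and $t\geq0$, inequality \eqref{eq:positive-p} and $p$-convexity give
$$
\sum_{j\in J}\bigl(c_j^p+t\varphi_j(x)^p\bigr)^{1/p}\leq\varphi\bigl((|u|^p+tx^p)^{1/p}\bigr)\leq(1+t\|x\|^p)^{1/p}.
$$
The two ends agree at $t=0$. Comparing their right derivatives there, we obtain
$$
\sum_{j\in J}c_j^{1-p}\varphi_j(x)^p\leq\|x\|^p.
$$
Put $w_j^*=c_j^{(1-p)/p}z_j^*$ for $j\in J$. Taking $x=|Tz|$ and using \eqref{eq:positive}, we get $\sum_{j\in J}|w_j^*(z)|^p\leq\|T\|^p$ for $z\in B_E$. Therefore
\[
1=\sum_{j\in J}c_j=\sum_{j\in J}|f(w_j^*)|^p\leq\|T\|^p\,\|f\|_p^p.\qedhere
\]
\end{proof}

\end{document}
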